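\documentclass[reprint,twocolumn,showkeys,nofootinbib,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{bm}
\def\qq{{q\bar q}}
\def\QQ{{Q\bar Q}}
\def\bde{{\bar\delta}}

\begin{document}
\title{Closed-Form Radiative Widths and Mass Bounds for the Vector Charmoniumlike Exotics in the Dynamical Diquark Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the electric-dipole widths to $\gamma X(3872)$ of the four $I=0$, $J^{PC}=1^{--}$ ($Y$) states of the dynamical diquark model. All five Hamiltonian parameters drop out, leaving one radial integral, the four masses, and the four heavy-quark spin-singlet probabilities. An inequality follows that limits, through mass differences alone, how strongly one state can couple to both $\gamma X(3872)$ and $h_c$. It is sharp for a natural seven-operator Hamiltonian, and has counterparts for arbitrary two-spin forces and for states coupled to $D^{(*)}\bar D^{(*)}$ channels. The preferred fits of the model give $\Gamma[Y(4220)\to\gamma X(3872)]=6$--9~keV, in place of the published 100~keV. Magnetic couplings do not lift this suppression.
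\end{abstract}

\keywords{Exotic hadrons, radiative transitions, diquarks, heavy-quark spin}
\maketitle

\section{Introduction}

More than 70 heavy-quark exotic candidates are now known, and their masses have not sufficed to decide among the pictures proposed for them (see Refs.~\cite{LMS,Review} for reviews). Photon transitions between two exotics are a sharper probe, because the transition operator is known. The best-measured example is $Y(4220)\to\gamma X(3872)$.

In the dynamical diquark model~\cite{BHL,Lebed17}, both states consist of a diquark $\delta=(Qq)$ and an antidiquark $\bde$ bound in the Born-Oppenheimer potential $\Sigma_g^+$~\cite{GLP19}. The $X(3872)$ belongs to the $1S$ multiplet~\cite{GLP20}. The $1P$ multiplet contains four $Y$ states, which are mixed by a five-parameter Hamiltonian that Giron and Lebed fit to five readings of the data~\cite{GL}. The model was later coupled to dimeson thresholds~\cite{LM}, and the most recent diabatic study finds that the $1S$ fine-structure pattern survives this coupling~\cite{LP}.

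Maiani {\it et al.}~\cite{MPPR} pointed out that an electric-dipole (E1) transition conserves the quark spin state. Taking $Y$ to have exactly the spin state of $X(3872)$, Chen {\it et al.}~\cite{CMPR} worked out the isospin dependence and found a width of 496~keV; Ref.~\cite{MPR} makes the same assignment. Such a state has heavy-quark spin $s_\QQ=1$, whereas $Y(4220)$ also decays to $h_c$. Gens, Giron, and Lebed~\cite{GGL} gave the only calculation known to us that includes the four-state mixing. They computed the widths numerically, one fit at a time, and predicted about 100~keV for $Y(4220)$.

In this paper we solve the problem for all values of the couplings. The key observation is that the four spin states form a chain, with the $s_\QQ=0$ state at one end and the spin state of $X(3872)$ at the other. Our main results are the formula Eq.~(\ref{eq:closed}) for the widths and the bounds Eqs.~(\ref{eq:bound}) and (\ref{eq:eta1}). The identity for tridiagonal matrices on which they rest is classical~\cite{Parlett,dBG}; to our knowledge its consequences for these states have not been noticed. We also derive the magnetic corrections, and find that the recoupling used in Ref.~\cite{GGL} needs a correction that changes several widths by an order of magnitude or more. Every number below follows by arithmetic from published inputs.

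Section~\ref{sec:expt} collects the data. In Sec.~\ref{sec:theory} we set up the mass matrix and derive the photon amplitudes. Section~\ref{sec:results} contains the main results, their extensions, and the numerical consequences. Section~\ref{sec:concl} summarizes.

\section{Experimental Review of the $Y$ States}
\label{sec:expt}

BESIII describes $e^+e^-\to\gamma X(3872)$ with one resonance of mass $4200.6^{+7.9}_{-13.3}\pm3.0$~MeV and width $115^{+38}_{-26}\pm12$~MeV, and obtains~\cite{BESgX}
\begin{multline}
\Gamma_{ee}\,{\cal B}(Y\to\gamma X)\,{\cal B}(X\to\pi^+\pi^-J/\psi)\\
=(4.5^{+1.1}_{-0.8})\times10^{-2}~{\rm eV}.
\end{multline}
With ${\cal B}(X\to\pi^+\pi^-J/\psi)=(4.1\pm1.3)\%$~\cite{BaBar}, this gives $\Gamma_{ee}\Gamma_{\gamma X}\approx130~{\rm keV}^2$. If the total width is instead 42~MeV at the same peak cross section, the product is $17~{\rm keV}^2$. Following Ref.~\cite{CMPR}, one may trade $\Gamma_{ee}$ for $\Gamma_{\gamma X}$. The limit $\Gamma_{ee}<0.58$~keV~\cite{Mo} then suggests
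\begin{equation}
\Gamma_{\gamma X}\gtrsim 30\text{--}220~{\rm keV}.
\label{eq:data}
\end{equation}
This range is only indicative. The inputs have a combined error near 40\%, and the limit was derived for the original $Y(4260)$.

The spectrum has changed since the fits of Ref.~\cite{GL}. The 2022 scan of $\pi^+\pi^-J/\psi$~\cite{BESJpsi} finds $Y(4220)$ at $4221.4\pm2.5$~MeV (with width 42~MeV) and $Y(4320)$ at $4298\pm29$~MeV, and needs no separate $Y(4260)$. Higher candidates include $Y(4360)$ at $4373\pm7$~MeV (as quoted in Ref.~\cite{BOEFT}), a $\pi^+\pi^-h_c$ structure near 4467~MeV~\cite{BEShc2}, and $Y(4660)$, for which we keep the value 4643~MeV~\cite{PDG} used in Ref.~\cite{GGL}. Which four states form the multiplet is unknown, so results that do not depend on a fit are especially useful.

The decay $Y(4220)\to\pi^+\pi^-h_c$~\cite{BEShc1,BEShc2} indicates a sizable $s_\QQ=0$ component. Its probability has not been measured directly; Ref.~\cite{GL} adopts $\frac13$ as a target.

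\section{Theory of $P$-Wave Mixing and Photon Emission}
\label{sec:theory}

\subsection{The Mass Matrix}

The Hamiltonian of the $1P$ multiplet is~\cite{GL}
\begin{align}
H={}&M_0+2\kappa\,({\bf s}_q\!\cdot{\bf s}_Q+{\bf s}_{\bar q}\!\cdot{\bf s}_{\bar Q})+V_{LS}\,{\bf L}\cdot{\bf S}\nonumber\\
&+{\bm\tau}_q\!\cdot{\bm\tau}_{\bar q}\left[V_0\,{\bm\sigma}_q\!\cdot{\bm\sigma}_{\bar q}+V_T\,S_{12}^{(\qq)}\right],
\label{eq:H}
\end{align}
where ${\bf S}$ is the total quark spin and $S_{12}^{(\qq)}=3({\bm\sigma}_q\!\cdot\hat{\bf r})({\bm\sigma}_{\bar q}\!\cdot\hat{\bf r})-{\bm\sigma}_q\!\cdot{\bm\sigma}_{\bar q}$. As in Refs.~\cite{GL,GGL}, each multiplet has one radial wave function, and mixing between multiplets is neglected.

The $1^{--}$ states arise by coupling $L=1$ to four spin states, which we order as
\begin{align}
|1\rangle&=|0_\qq,0_\QQ\rangle_{S=0},&|2\rangle&=|1_\qq,1_\QQ\rangle_{S=0},\nonumber\\
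|3\rangle&=|1_\qq,1_\QQ\rangle_{S=2},&|4\rangle&=|1_\qq,1_\QQ\rangle_{S=1}.
\label{eq:basis}
\end{align}
The first is the only one with $s_\QQ=0$. The last has the spin state of $X(3872)$.

For $s_\qq=1$, the operator $S_{12}^{(\qq)}$ takes the values $-4,\,2,\,-\frac25$ on the states $J_\qq=0,1,2$, where ${\bf J}_\qq={\bf L}+{\bf s}_\qq$. The components in that basis are the $6j$ coefficients~\cite{GL}
\begin{align}
|2\rangle&=\big(\tfrac13,\,-\tfrac1{\sqrt3},\,\tfrac{\sqrt5}{3}\big),\quad
|3\rangle=\big(\tfrac{\sqrt5}{3},\,\tfrac{\sqrt{15}}6,\,\tfrac16\big),\nonumber\\
|4\rangle&=\big(-\tfrac1{\sqrt3},\,\tfrac12,\,\tfrac{\sqrt{15}}6\big).
\label{eq:6j}
\end{align}
For $I=0$ one finds the matrix of Ref.~\cite{GL}, which in the order of Eq.~(\ref{eq:basis}) is tridiagonal:
\begin{equation}
H=\begin{pmatrix}d_1&b_1&0&0\\ b_1&d_2&b_2&0\\ 0&b_2&d_3&b_3\\ 0&0&b_3&d_4\end{pmatrix},
\label{eq:chain}
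\end{equation}
with
\begin{align}
d_1&=M_0+9V_0,\qquad d_2=M_0-2\kappa-3V_0,\nonumber\\
d_3&=M_0+\kappa-3V_{LS}-3V_0+\tfrac{21}5V_T,\nonumber\\
d_4&=M_0-\kappa-V_{LS}-3V_0+3V_T,\nonumber\\
b_1&=-\sqrt3\,\kappa,\quad b_2=\tfrac{12}{\sqrt5}V_T,\quad b_3=-9\sqrt{\tfrac35}\,V_T.
\label{eq:entries}
\end{align}
The zeros are selection rules. Every term except the tensor conserves $S$. The tensor annihilates $|1\rangle$ and, having spin rank 2, cannot connect $S=0$ to $S=1$.

Let the eigenstates $Y_i$ have masses $M_1<M_2<M_3<M_4$ and real components $c_a^{(i)}=\langle a|Y_i\rangle$. We define
\begin{equation}
P_i\equiv\big(c_1^{(i)}\big)^2,\qquad w_i\equiv\big(c_4^{(i)}\big)^2 .
\end{equation}
Thus $P_i$ is the heavy-quark spin-singlet probability, and completeness gives $\sum_iP_i=\sum_iw_i=1$.

\subsection{Electric and Magnetic Amplitudes}

Some E1 amplitudes will turn out to be small, so we keep the leading spin-dependent couplings as well. A diquark of charge $eQ_\delta$, mass $m_\delta$, and velocity ${\bf v}$ has the interaction~\cite{BP}
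\begin{equation}
-e\Big[Q_\delta\,{\bf v}\!\cdot\!{\bf A}+{\bm\Sigma}\!\cdot\!{\bf B}
-\Big({\bm\Sigma}-\frac{Q_\delta\,{\bf s}_\delta}{2m_\delta}\Big)\!\cdot({\bf v}\!\times\!{\bf E})\Big],
\label{eq:Hgamma}
\end{equation}
where ${\bm\Sigma}=\mu_c{\bm\sigma}_Q+\mu_q{\bm\sigma}_q$. The charge and moments reverse sign for $\bde$. Between two isoscalars, the $u$ and $d$ \emph{amplitudes} are averaged~\cite{CMPR}:
\begin{equation}
Q_\delta=\tfrac12\big(\tfrac43+\tfrac13\big)=\tfrac56,\qquad\mu_q=\tfrac12(\mu_u+\mu_d).
\end{equation}

Place $\delta,\bde$ at $\pm{\bf r}/2$, with velocities $\pm{\bf v}$. Let the photon have momentum $k\hat{\bf z}$ and polarization ${\bm\epsilon}={\bf e}_{+1}$, where ${\bf e}_m$ are the spherical unit vectors. Then ${\bf A}\propto{\bm\epsilon}^*e^{-ikz}$, ${\bf B}=k{\bf A}$, and ${\bf E}=-ik{\bf A}$. Summing the bracket in Eq.~(\ref{eq:Hgamma}) over $\delta$ and $\bde$, the leading terms odd in ${\bf r}$ are
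\begin{equation}
T=2Q_\delta\,{\bm\epsilon}^*\!\cdot{\bf v}-\tfrac i2k^2r_z\,{\bm\epsilon}^*\!\cdot{\bf K}+ik\,{\bf N}\cdot({\bf v}\times{\bm\epsilon}^*).
\end{equation}
Here
\begin{align}
{\bf K}&=\mu_+{\bf S}+\mu_-{\bf D},&{\bf N}&={\bf K}-Q_\delta{\bf S}/(2m_\delta),\nonumber\\
{\bf D}&={\bf s}_\qq-{\bf s}_\QQ,&\mu_\pm&=\mu_q\pm\mu_c .
\end{align}

Let $R=\langle\psi_{1S}|r|\psi_{1P}\rangle$ be the radial integral, so that $\langle1S|{\bf r}|1P,m\rangle=R\,{\bf e}_m/\sqrt3$. We make the usual replacement ${\bf v}\to-ik{\bf r}/2$~\cite{Siegert}, and use ${\bf e}_{+1}\times{\bm\epsilon}^*=-i\hat{\bf z}$ and $\hat{\bf z}\times{\bm\epsilon}^*=i{\bm\epsilon}^*$. This gives $\langle1S|T|1P,m\rangle=-ikQ_\delta R\,t_m/\sqrt3$, with
\begin{align}
t_{+1}&=1+(\xi_+-\zeta)S_z+\xi_-D_z,\nonumber\\
t_0&=-\zeta S_-/\sqrt2,\qquad t_{-1}=0,
\label{eq:t}
\end{align}
where $\xi_\pm=k\mu_\pm/(2Q_\delta)$ and $\zeta=k/(4m_\delta)$.

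The needed elements of $D_z$ between the spin states $|S,S_z\rangle$ with $s_\qq=s_\QQ=1$ are
\begin{gather}
\langle1,0|D_z|0,0\rangle=\tfrac4{\sqrt6},\quad\langle1,0|D_z|2,0\rangle=\tfrac2{\sqrt3},\nonumber\\
\langle1,-1|D_z|2,-1\rangle=1 .
\end{gather}
They are accompanied by the Clebsch-Gordan coefficients $1$, $\sqrt{1/10}$, and $\sqrt{3/10}$, respectively. Writing the amplitude for an initial state with $J_z=\nu$ as $h_\nu/\sqrt2$, we obtain
\begin{align}
h_1&=(1+\zeta)\,c_4+\xi_-\Big(\tfrac4{\sqrt3}\,c_2+\tfrac2{\sqrt{15}}\,c_3\Big),\nonumber\\
h_0&=(1+\zeta-\xi_+)\,c_4+\xi_-\sqrt{\tfrac35}\,c_3 .
\label{eq:h}
\end{align}
The width of a state of mass $M$ is $\Gamma=\frac12(h_0^2+h_1^2)\,\Gamma_0(M)$, where
\begin{equation}
\Gamma_0(M)=\frac49\,\alpha\,Q_\delta^2R^2k^3\Big(1-\frac kM\Big),
\label{eq:G0}
\end{equation}
$k=(M^2-M_X^2)/(2M)$, and the last factor accounts for recoil phase space. As a check, Dirac moments ($\xi_+=2\zeta$, $\xi_-=0$) give the known magnetic-quadrupole fraction $(h_0-h_1)/(h_0+h_1)=-k/(4m)$ of a $^3P_1$ quarkonium with constituent mass $m$~\cite{KMR}.

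At E1 order, Eq.~(\ref{eq:h}) reduces to
\begin{equation}
\Gamma_i=w_i\,\Gamma_0(M_i).
\label{eq:E1}
\end{equation}
Spin-independent corrections, such as retardation and diquark charge form factors, only replace $R$ with a function of $k$.

The magnetic terms change Eq.~(\ref{eq:E1}) very little, even when $w_i$ is small. Since $c_2^2+c_3^2\le1$, the triangle and Cauchy-Schwarz inequalities applied to Eq.~(\ref{eq:h}) give
\begin{equation}
\Big|\sqrt{\Gamma/\Gamma_0}-\sqrt{Fw}\Big|\le\sqrt{\tfrac{31}{10}}\,|\xi_-|,
\label{eq:mag}
\end{equation}
with $F=\frac12[(1+\zeta)^2+(1+\zeta-\xi_+)^2]$. In the quark model, the nucleon moments fix $\mu_q=\frac12(\mu_p+\mu_n)=0.234~{\rm GeV}^{-1}$, while $\mu_c=1/(3m_c)=0.19$--$0.26~{\rm GeV}^{-1}$ for $m_c=1.3$--1.8~GeV. The two nearly cancel in $\mu_-$, which is the only coupling that changes $S$. For $Y(4220)$, the right side of Eq.~(\ref{eq:mag}) is below 0.02 and $|F-1|<0.02$. We therefore quote E1 widths for the $Y$ states.

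\section{Analysis and Results}
\label{sec:results}

\subsection{The Widths in Closed Form}

Consider the corner element of $G(E)=(E-H)^{-1}$. The corresponding minor of Eq.~(\ref{eq:chain}) is triangular, so Cramer's rule gives
\begin{equation}
G_{14}(E)=\frac{b_1b_2b_3}{\prod_j(E-M_j)}=\sum_i\frac{c_1^{(i)}c_4^{(i)}}{E-M_i},
\label{eq:G14}
\end{equation}
the second form being the spectral decomposition. Define
\begin{equation}
g_i\equiv\prod_{j\neq i}|M_i-M_j|^{-1}.
\end{equation}
Equating residues in Eq.~(\ref{eq:G14}) yields
\begin{equation}
\sqrt{w_iP_i}=|b_1b_2b_3|\,g_i=\tfrac{324}5\,|\kappa|V_T^2\,g_i .
\label{eq:product}
\end{equation}
The coefficient of $g_i$ is the same for all four states. If $\kappa V_T\neq0$, then no $P_i$ vanishes, and $\sum_iw_i=1$ fixes that coefficient. We arrive at
\begin{equation}
\boxed{\;\Gamma[Y_i\to\gamma X]=\Gamma_0(M_i)\,\frac{g_i^2/P_i}{\sum_jg_j^2/P_j}\;}
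\label{eq:closed}
\end{equation}
in which none of $M_0,\kappa,V_{LS},V_0,V_T$ appears. If $\kappa V_T=0$, Eq.~(\ref{eq:product}) says instead that no state has both an E1 width and an $s_\QQ=0$ component.

Equation~(\ref{eq:product}) can be used without knowing the leptonic widths. Suppose that the $\pi\pi h_c$ widths, with phase space removed, are proportional to $P_i$. Let $\lambda_i$ be the ratio of the $\gamma X$ and $\pi\pi h_c$ signals of $Y_i$, also with phase space removed. Then $\Gamma_{ee}$ cancels and $\lambda_i\propto w_i/P_i$, so that $w_i\propto g_i\sqrt{\lambda_i}$ and $P_i\propto g_i/\sqrt{\lambda_i}$.

\subsection{Bounds from the Masses}

Usually only one $P_i$ can be estimated. Summing Eq.~(\ref{eq:product}) over the other three states and applying the Cauchy-Schwarz inequality gives
\begin{equation}
|b_1b_2b_3|\sum_{j\neq i}g_j\le\sqrt{(1-w_i)(1-P_i)} .
\end{equation}
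With $\eta_i\equiv g_i/\sum_{j\neq i}g_j$, this reads
\begin{equation}
\boxed{\;w_iP_i\le\eta_i^2\,(1-w_i)(1-P_i)\;}
\label{eq:bound}
\end{equation}
for all values of the couplings, including $\kappa V_T=0$. Equivalently,
\begin{equation}
\Gamma[Y_i\to\gamma X]\le\Gamma_0(M_i)\,\frac{\eta_i^2(1-P_i)}{P_i+\eta_i^2(1-P_i)} .
\label{eq:Gbound}
\end{equation}
Normalization alone gives $w_i+P_i\le1$, which is Eq.~(\ref{eq:bound}) with $\eta_i$ replaced by 1.

Because $1/\prod_j(E-M_j)$ falls faster than $1/E$, its residues sum to zero, so $g_1+g_3=g_2+g_4$. For the lightest state, therefore,
\begin{equation}
\frac1{\eta_1}=1+\frac{2g_3}{g_1}=1+\frac{2(M_2-M_1)(M_4-M_1)}{(M_3-M_2)(M_4-M_3)} .
\end{equation}
The denominator is at most $\frac14(M_4-M_2)^2$. Whatever the value of $M_3$, one then has
\begin{equation}
\eta_1\le\frac{(1-\rho)^2}{1+6\rho+\rho^2},\qquad\rho\equiv\frac{M_2-M_1}{M_4-M_1},
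\label{eq:eta1}
\end{equation}
with equality at $M_3=\frac12(M_2+M_4)$. The right side decreases with $\rho$, so a lower limit on $M_2$ and an upper limit on $M_4$ are sufficient input. This step is a form of the Chebyshev estimate used in the theory of the Lanczos method~\cite{Parlett}.

Only the zeros of Eq.~(\ref{eq:chain}) were needed for Eqs.~(\ref{eq:closed})--(\ref{eq:eta1}). These results thus remain true (with $b_1b_2b_3\neq0$ in place of $\kappa V_T\neq0$) if one adds to $H$ any $S$-conserving operator or a heavy-quark tensor force $S_{12}^{(\QQ)}$.

Once $({\bf L}\cdot{\bf S})^2$ and $S_{12}^{(\QQ)}$ are allowed, Eq.~(\ref{eq:bound}) is sharp for every spectrum and every $0<P_i<1$. To see this, choose the other three weights $P_j\propto g_j$. Let $\Lambda={\rm diag}(M_j)$ and $u=(\sqrt{P_j})$. The vectors $u,\Lambda u,\Lambda^2u,\Lambda^3u$ are independent, and orthonormalizing them puts $\Lambda$ in the form of Eq.~(\ref{eq:chain}), with the chosen weights and nonzero $b_a$. Equation~(\ref{eq:closed}) then gives $w_j\propto g_j\propto P_j$ for $j\neq i$, which saturates the Cauchy-Schwarz inequality.

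It remains to check that the seven operators generate every matrix of this form. The coupling $\kappa$ sets $b_1$. Exchanging $\qq\leftrightarrow\QQ$ multiplies the basis states by $(-1)^S$, so the two tensor operators differ only in the sign of $b_3$, and together they set $b_2$ and $b_3$. The remaining four operators have the independent diagonals $(1,1,1,1)$, $(9,-3,-3,-3)$, $(0,0,-3,-1)$, and $(0,0,9,1)$. For the five-parameter model itself, the bound holds but need not be attained.

\subsection{General Spin Forces and Open Channels}

A weaker bound holds for \emph{any} rotation- and time-reversal-invariant Hamiltonian on the multiplet whose terms involve at most two quark spins. This class includes independent spin-orbit couplings for light and heavy quarks, and the diquark tensor force of Ref.~\cite{Ali}.

To connect $|1\rangle$ to $|4\rangle$, a term must contain one light and one heavy spin, coupled to rank 1, {\it i.e.}, a factor such as ${\bm\sigma}_q\times{\bm\sigma}_Q$. It must be contracted with a Hermitian orbital vector, which within the $1P$ level is a real multiple of ${\bf L}$. The product is odd under time reversal. Hence $H_{14}=0$, and for any constant $\bar M$,
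\begin{equation}
\sum_j(M_j-\bar M)\,c_1^{(j)}c_4^{(j)}=0 .
\end{equation}
Choose $\bar M=\frac12(M_2+M_4)$, so that $|M_j-\bar M|\le\frac12(M_4-M_2)$ for $j\ge2$. Isolating the $j=1$ term and applying the Cauchy-Schwarz inequality to the rest gives Eq.~(\ref{eq:bound}) for $i=1$, with
\begin{equation}
\eta_1\to\frac{1-\rho}{1+\rho}.
\label{eq:twospin}
\end{equation}

Next we couple the multiplet of Eq.~(\ref{eq:chain}) to $P$-wave $D\bar D$, $D\bar D^*$, and $D^*\bar D^*$ channels. We take central mixing potentials that rearrange the quarks without changing $S$, like those used for $S$ waves in Ref.~\cite{LP}. Their strengths and radial shapes are arbitrary, and the thresholds may have their physical values, since the $D^*$--$D$ splitting commutes with ${\bf S}^2$.

Eliminating the meson channels adds to $H$ a symmetric self-energy $\Pi(E)$ that conserves $S$. Its only off-diagonal element is $\Pi_{12}$, so the chain survives to all orders in the mixing. Let $z_i$ be a simple zero of ${\cal D}(E)=\det[E-H-\Pi(E)]$. The residue matrix $r^{(i)}$ of the propagator at $z_i$ is symmetric and of rank one, and Cramer's rule gives
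\begin{equation}
r^{(i)}_{11}\,r^{(i)}_{44}=\big(r^{(i)}_{14}\big)^2=\left(\frac{[b_1+\Pi_{12}(z_i)]\,b_2b_3}{{\cal D}'(z_i)}\right)^{\!2}.
\label{eq:residue}
\end{equation}

If $\Pi$ is approximated by a constant complex matrix, then ${\cal D}=\prod_j(E-z_j)$. Equations~(\ref{eq:closed}) and (\ref{eq:bound}) then hold as statements about the fractions $w_i\propto|r_{44}^{(i)}|$ and $P_i\propto|r_{11}^{(i)}|$, each normalized to unit sum, with $g_i=\prod_{j\neq i}|z_i-z_j|^{-1}$. The resonances may overlap arbitrarily. This argument constrains only the relative strengths, and does not cover channels such as $D_1\bar D$ or $\pi\pi J/\psi$ that need not conserve $S$.

\subsection{Widths for the Published Fits}

We take $M_X=3871.7$~MeV, and $m_\delta=1.933$~GeV and $R=0.402$~fm from Ref.~\cite{GGL}. Then
\begin{equation}
\Gamma_0(M)=9.35~{\rm MeV}\times(k/{\rm GeV})^3\,(1-k/M).
\end{equation}
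A different central potential cannot raise this value appreciably. The Thomas-Reiche-Kuhn sum rule requires $m_\delta\omega R^2/3\le1$, and the left side is already 0.99 for the $1P$--$1S$ spacing $\omega\approx370$~MeV~\cite{GL}. An isovector admixture in $X(3872)$ can raise $Q_\delta^2$ at most to $(\frac56)^2+(\frac12)^2=\frac{17}{18}$, an increase of 36\%.

Tables II--IV of Ref.~\cite{GGL} list, for each fit, the signed squares of the $s_\QQ=1$ amplitudes $a_0,a_1,a_2$ for $J_\qq=0,1,2$. By Eq.~(\ref{eq:6j}),
\begin{equation}
w=\Big(-\tfrac1{\sqrt3}\,a_0+\tfrac12\,a_1+\tfrac{\sqrt{15}}6\,a_2\Big)^2 .
\label{eq:wcoh}
\end{equation}
The results appear in Table~\ref{tab:widths}.

\begin{table}
\caption{E1 widths to $\gamma X(3872)$, in keV, for the five fits of Refs.~\cite{GL,GGL}. The masses (in MeV) are the experimental inputs of each case and are used only for phase space. The entries inherit the three-decimal rounding of the published eigenvectors.}
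\label{tab:widths}
\begin{ruledtabular}
\begin{tabular}{ccccrrr}
Case&Mass&$P_i$&$w_i$&$\Gamma_0$&$\Gamma_i$&Ref.~\cite{GGL}\\
\hline
1&4218&0.771&0.023&315&7&30\\
&4230&0.212&0.115&347&40&146\\
&4368&0.006&0.717&856&610&721\\
&4392&0.012&0.145&974&140&982\\
\hline
2&4218&0.336&0.097&315&31&81\\
&4230&0.588&0.105&347&37&81\\
&4368&0.046&0.531&856&450&616\\
&4392&0.029&0.266&974&260&1127\\
\hline
3&4218&0.231&0.028&315&9&105\\
&4251&0.061&0.567&407&230&211\\
&4368&0.069&0.402&856&340&1016\\
&4392&0.638&0.006&974&6&319\\
\hline
4&4220&0.233&0.003&321&1&136\\
&4368&0.119&0.784&856&670&432\\
&4392&0.647&0.131&974&130&232\\
&4643&0.002&0.083&2803&230&3364\\
\hline
5&4220&0.264&0.019&321&6&102\\
&4251&0.060&0.443&407&180&216\\
&4320&0.025&0.538&647&350&808\\
&4386&0.651&0.001&944&1&254
\end{tabular}
\end{ruledtabular}
\end{table}

These eigenvectors also test Eq.~(\ref{eq:closed}) and our sign conventions. The first row of Eq.~(\ref{eq:chain}) gives $M_i=d_1+b_1c_2^{(i)}/c_1^{(i)}$. It determines the fitted eigenvalues up to a shift and a scale, both of which cancel in $w_i$. In Case~3 the four ratios $c_2/c_1$ are $1.648$, $1.003$, $0.072$, and $-0.699$. With the tabulated $P_i$, Eq.~(\ref{eq:closed}) gives $w_i=0.027$, $0.562$, $0.405$, and $0.006$, in agreement with the direct projections.

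The differences from Ref.~\cite{GGL} can be traced completely. Its 20 widths are reproduced to within 2\% by
\begin{equation}
\tfrac{34}{25}\,\big(a_0^2+\tfrac14a_1^2+\tfrac12a_2^2\big)\,\Gamma_0 .
\end{equation}
The prefactor comes from averaging squared charges. The bracket results from substituting $J_\qq$ for $L$ in the quarkonium formula and adding the three components incoherently. But ${\bf r}$ acts only on the orbital part of ${\bf J}_\qq$, and the three components feed the same final state, so they interfere as in Eq.~(\ref{eq:wcoh}). Indeed, the bracket sums to $\frac74$ over the four states, whereas completeness requires 1.

For the preferred Cases~3 and 5, the $Y(4220)$ width falls from about 100~keV to 9 and 6~keV, well below Eq.~(\ref{eq:data}). Those fits would have to attribute the BESIII signal to a separate state near 4250~MeV, which the newer scan does not require. In Case~4, the $Y(4660)$ width falls from 3.4~MeV to 0.23~MeV, a branching fraction of 0.3\%. The radiative argument of Ref.~\cite{GGL} against placing that state in the $1P$ multiplet therefore no longer applies.

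\subsection{Bounds for the Current Spectrum}

Table~\ref{tab:bounds} applies Eqs.~(\ref{eq:Gbound}) and (\ref{eq:eta1}) to the states of Sec.~\ref{sec:expt}, with $Y(4220)$ as the lightest member of the quartet. The first row assumes only that the other three lie between 4298 and 4643~MeV. For $P_1\ge\frac13$, no choice of couplings then gives more than 53~keV. The missing strength must appear in the heavier states, whose widths sum to at least $(1-w_1)\,\Gamma_0(M_2)\ge470$~keV.

\begin{table}
\caption{Upper bounds for $Y(4220)$, with $M_1=4221$~MeV and $\Gamma_0=323$~keV. Masses are in MeV. The last column is the largest $P_1$ compatible with $\Gamma_1=100$~keV.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
&&&&\multicolumn{2}{c}{$\Gamma_1$ [keV]}&\\
$M_2$&$M_3$&$M_4$&$\eta_1$&$P_1\!=\!\frac13$&$P_1\!=\!\frac1{10}$&$P_1$\\
\hline
$\ge4298$&any&$\le4643$&0.314&53&152&0.18\\
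4298&4373&4643&0.238&33&109&0.11\\
4298&4373&4467&0.157&15&59&0.05\\
$\ge4373$&any&$\le4643$&0.124&10&39&0.03
\end{tabular}
\end{ruledtabular}
\end{table}

The bound is sensitive to the first gap: lowering $M_2$ by its 29~MeV uncertainty raises 53~keV to 97~keV. For arbitrary two-spin forces, Eq.~(\ref{eq:twospin}) raises the first and last entries for $P_1=\frac13$ to 158 and 99~keV. Equation~(\ref{eq:data}) thus disfavors Eq.~(\ref{eq:H}) with $P_1=\frac13$ for the last two rows, but does not exclude the model in general.

\subsection{The $Z_c$ Transitions}

The same current gives the other two principal widths of Ref.~\cite{GGL}. For an $I=1$ state decaying to an isoscalar $X(3872)$, the charm-quark couplings drop out. One sets $Q_\delta=\frac12$, $\mu_c=0$, and $\mu_q=\mu_V\equiv\frac12(\mu_u-\mu_d)=0.752~{\rm GeV}^{-1}$. For the $0^{--}$ state $Z_c(4240)^0$, which has $S=1$, Eq.~(\ref{eq:t}) gives
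\begin{equation}
\Gamma=134~{\rm keV}\times(1+2\zeta-\xi_+)^2\approx90~{\rm keV},
\end{equation}
in place of 503~keV.

For $Z_c(4020)^0$, isospin forbids the heavy-quark spin flip used in Ref.~\cite{GGL}. The magnetic-dipole operator is instead $\mu_V({\bm\sigma}_q-{\bm\sigma}_{\bar q})$, and it acts on the component $|0_\qq,1_\QQ\rangle_1$, whose probability we call $p$. On that component $({\bm\sigma}_q-{\bm\sigma}_{\bar q})^2=12$, and one third of the strength goes to $S=1$. Hence
\begin{equation}
\Gamma=\tfrac{16}3\,\alpha\mu_V^2k^3(1-k/M)\,p=71~{\rm keV}\times p .
\end{equation}
Equation~(\ref{eq:H}) at $L=0$ gives $p=\frac12-V_0/\sqrt{4V_0^2+\kappa^2}$. The $1S$ values $\kappa=17.89$~MeV and $V_0=33.04$~MeV~\cite{GL} yield $p=0.017$ and $\Gamma=1.2$~keV, in place of 7.9~keV.

\section{Conclusions}
\label{sec:concl}

In the dynamical diquark model, the $\gamma X(3872)$ widths and the $h_c$ content of the $Y$ states measure opposite ends of one tridiagonal mass matrix. As a result, the four widths have the closed form of Eq.~(\ref{eq:closed}), and each obeys the bound of Eq.~(\ref{eq:Gbound}) for all couplings. A state that is well separated from its partners cannot be prominent in both channels. Magnetic radiation does not change this conclusion, because its $S$-changing part is proportional to the small difference between the isoscalar light-quark and charm-quark moments.

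The preferred published fits give 6--9~keV for $Y(4220)$. Without any fit, the current central masses allow at most 53~keV if one third of that state is a heavy-quark spin singlet.

These are statements about the model. The absolute widths assume compact states with the adiabatic radial integral, and would be rescaled by a large dimeson component in $X(3872)$. The relations between $w_i$ and $P_i$ do not involve that integral, although they do neglect mixing with other multiplets. A joint analysis of the $\gamma X(3872)$ and $\pi\pi h_c$ line shapes, together with a determination of $\Gamma_{ee}$ for $Y(4220)$, would test them directly.

\end{document}
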